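# A short proof of the independence of multipliers in several complex variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbovickis and Taflin proved that eigenvalues of distinct periodic orbits of period at least 4 (at least 5 in one case) are algebraically independent, provided that their number does not exceed the dimension of the moduli space. This holds for regular polynomial endomorphisms of $\mathbb C^n$ and for endomorphisms of $\mathbb P^n$. We give a short proof that covers all periods at least 3. For $n\ge2$ it uses no theorem from dynamics.

## 1. Introduction

Fix $d\ge2$ and $n\ge1$. Let $\mathcal F$ be either the space $\mathrm{End}_d(\mathbb P^n)$ of degree $d$ endomorphisms of $\mathbb P^n$, or its subspace $\mathcal P_d^n$ of regular polynomial endomorphisms of $\mathbb C^n=\{z_0\ne0\}$. The corresponding moduli space has dimension

$$N=(n+1)\Big[\tbinom{n+d}{n}-n-1\Big]\quad\text{or}\quad N=n\Big[\tbinom{n+d}{n}-n-1\Big],$$

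respectively.

An *orbit* is a periodic orbit, taken in $\mathbb C^n$ when $\mathcal F=\mathcal P_d^n$. *Period* means exact period, and *$q$-periodic* means of period dividing $q$. The term *3-cycle* always refers to a permutation.

Let $z$ have period $p$ under $F\in\mathcal F$. Its orbit is *nondegenerate* if $1$ is not an eigenvalue of $D_zF^p$. Such an orbit moves holomorphically with $F$, so the trace of $D_zF^p$ defines a holomorphic germ on $\mathcal F$ at $F$. Each simple eigenvalue also defines such a germ, called an *eigenvalue function*.

**Theorem.** *Let $\mu_1,\dots,\mu_r$, with $r\le N$, be eigenvalue functions of $r$ distinct orbits of a map $F\in\mathcal F$, all of period at least $3$. Then $\mu_1,\dots,\mu_r$ are algebraically independent over $\mathbb C$.*

### Previous results

For $n=1$ the theorem is due to Gorbovickis, under weaker conditions on the periods [G1, G2]. He recently obtained the sharp condition for rational maps [G3].

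For $n\ge2$, Gauthier, Taflin and Vigny [GTV] showed that the multipliers of all orbits together determine a generic conjugacy class in $\mathrm{End}_d(\mathbb P^n)$ or $\mathcal P_d^2$ up to finitely many choices. Gorbovickis and Taflin [GT, Theorems 1.1 and 1.2] then proved the theorem for periods at least 4, or at least 5 in the case of $\mathrm{End}_2(\mathbb P^2)$. To my knowledge theirs is the only previous proof for $n\ge2$. It has two parts.

1. The space of maps with marked periodic points and eigendirections is irreducible. The proof uses the Galois group of the periodic points of $z^d+c$, a hyperbolicity lemma, parabolic perturbations, and loops that exchange two eigendirections of one orbit while fixing those of all other marked orbits.
2. Every list of $N$ allowed periods is realized by some independent tuple. The tuple is built near the power map, one orbit at a time, using degree bounds and counting inequalities.

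### What is new

We need neither statement. Instead we take a *minimal* dependent family. A monodromy that moves only one of its members preserves the algebraic closure of the field it generates. This forces that closure to contain every eigenvalue of some period $p$. But the traces of period $p$ already have transcendence degree $N$ (§2), which is too large.

The monodromy needed for this is found by letting the periodic point equations degenerate until the moving coordinate is given by $d$-th roots (§3). The loop that exchanges eigenvalues has to be controlled on only two orbits. The uniform bound 3 on the periods is a by-product. The irreducibility theorems of [GT] are bypassed, not reproved.

Several ideas are borrowed. Differentiating at the power map comes from [G1, G2, GT], separating the fibres of a skew product by a linear form from [GT], and working chart by chart in $\mathbb P^n$ from [F, GT]. Our labelling of orbits is an anti-integrable limit in the sense of [AA], and our shears are analogues of the marker automorphisms in [BDK].

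We use one standard fact repeatedly. The complement of a proper analytic subset of a connected complex manifold is connected and dense, and a path with endpoints in this complement can be perturbed to lie in it.

**In §§2–4 we assume $n\ge2$.** The case $n=1$ is treated in §5.

## 2. Traces at the power map

Let $F_0=[z_0^d:\dots:z_n^d]$. The *torus* is the set $\{z_0\cdots z_n\ne0\}$.

**Lemma 1.** *For each $p\ge3$, the map $F_0$ has $N$ orbits of period $p$ in the torus whose traces have linearly independent differentials at $F_0$.*

*Proof.* Let $E\subset\mathbb Z^{n+1}$ be the set of vectors $m=I-de_k$, where $I\in\{0,\dots,d-1\}^{n+1}$ has sum $d$ and $0\le k\le n$. If $\mathcal F=\mathcal P_d^n$, exclude $k=0$. The entries of $m$ lie in $[-d,d-1]$ and have sum $0$, and $k=k(m)$ is the position of the only negative entry. Hence $|E|=N$.

For small $a\in\mathbb C^E$, let $F_a\in\mathcal F$ have homogeneous components

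$$z_k^d\Big(1+\sum_{k(m)=k}a_mz^m\Big),\qquad 0\le k\le n.$$

In logarithmic coordinates the tangent spaces of the torus are $\mathbb C^{n+1}/\mathbb C(1,\dots,1)$, and $D_zF_a$ is

$$x\longmapsto d\cdot x+\sum_{m\in E} a_mz^m\langle m,x\rangle\, e_{k(m)}+O(|a|^2).$$

At $a=0$ this is the scalar $d$ for every $z$, so the motion of an orbit has no effect at first order. For the orbit of a torus point $z$ of period $p$ we therefore get

$$\frac{\partial}{\partial a_m}\Big|_{a=0}\operatorname{tr}DF_a^p=d^{p-1}m_{k(m)}\sum_{t=0}^{p-1}z^{d^tm}.$$

It thus suffices to show that if

$$\phi(z)=\sum_{m\in E}b_m\sum_{t=0}^{p-1}z^{d^tm}$$

vanishes at all torus points of period $p$, then every $b_m$ is zero.

We need two elementary facts. First, the set $R\subset\mathbb C$ of points of period $p$ of $z\mapsto z^d$ satisfies

$$|R|\ge d^p-d^{p-2},\quad\text{with equality only for }p=3,4.\tag{1}$$

Indeed, for $p\ge5$ every proper divisor of $p$ is at most $p-3$. Second, put $h=d^p-1$. For integers $0<\alpha<d$, $-d\le\beta<d$ and $0\le t<p$,

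$$d^t\beta\equiv\alpha \pmod h\quad\Longrightarrow\quad t=0\text{ and }\beta=\alpha.\tag{2}$$

For $t\le p-2$ we have $|d^t\beta-\alpha|\le d^{p-1}+d-1<h$, so the congruence is an equality, and (2) follows. For $t=p-1$ the congruence gives $\beta\equiv d\alpha$, which is impossible because $0<d\alpha-\beta\le d^2<h$.

Now fix indices $i\ne j$ and an integer $0<\alpha<d$. Put $z_j=1$, let $z_i$ be any $h$-th root of unity, and let the other $n-1\ge1$ coordinates range over $R$. All these points have period $p$. Averaging $z_i^{-\alpha}\phi(z)$ over $z_i$ and using (2) gives

$$\sum_{m:\ m_i=\alpha}b_m\prod_{l\ne i,j}z_l^{m_l}=0\qquad\text{on }R^{n-1}.$$

The monomials here are distinct, their exponents lie in $[-d,d-1]$, and $|R|\ge2d$. So $b_m=0$ whenever $m_i=\alpha$. Every $m\in E$ has a positive entry, so all the $b_m$ vanish. ∎

## 3. Monodromy

Fix an integer $L\ge1$. For an $n\times n$ matrix $A$ and $c\in\mathbb C^n$, consider the system

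$$z(t)^d=A\,z(t+1)+c,\qquad t\in\mathbb Z/L,\tag{3}$$

in the unknowns $z(t)\in\mathbb C^n$, with powers taken coordinatewise. It has no solutions at infinity, so it has $d^{nL}$ solutions counted with multiplicity. Let $U$ be the Zariski open set of parameters $(A,c)$ for which they are distinct. The solutions form a covering of $U$, on which the shift $(\sigma z)(t)=z(t+1)$ acts.

If $A$ is invertible, the solutions are the $L$-periodic trajectories in $\mathbb C^n$ of the map $z\mapsto A^{-1}(z^d-c)$, which belongs to $\mathcal P_d^n$. Over $U$ these orbits are nondegenerate. The parameter $(\mathrm{Id},0)\in U$ gives $F_0$. The key point is that $U$ also contains parameters with $A$ singular.

**Labels.** Let $\zeta=e^{2\pi i/d}$ and $\mathbf 1=(1,\dots,1)$. Let $V$ be the multiplicative group of $L$-periodic sequences of $d$-th roots of unity. We also write $1$ and $\zeta$ for the constant sequences.

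At $(A,c)=(0,\mathbf 1)$ the set of solutions is $V^n$. Fix a Euclidean ball $B\subset U$ centred at this parameter. Over $B$ the solutions are labelled by $w=(w_1,\dots,w_n)\in V^n$, and the orbits by $[w]\in\mathcal C:=V^n/\langle\sigma\rangle$. Let $\mathcal C_p\subset\mathcal C$ be the set of orbits of period $p$.

**Base point.** The parameter $(\varepsilon M^{-1},\mathbf 1)$ gives the map $F(z)=\varepsilon^{-1}M(z^d-\mathbf 1)$. For the solution with label $w$ of period $q$, the chain rule gives

$$\lim_{\varepsilon\to0}\ (\varepsilon/d)^q\,D_{z(0)}F^q=M\operatorname{diag}(w(q-1))^{-1}\cdots M\operatorname{diag}(w(0))^{-1},\tag{4}$$

uniformly for $M$ near $\mathrm{Id}$.

Choose a diagonal matrix $M_*$ with distinct positive entries close to $1$, and then a small $\varepsilon>0$. Lemma 4 will impose finitely many conditions on how close and how small. Let $F_*$ be the resulting map. Its parameter lies in $B$. For each $C\in\mathcal C$, the derivative of the return map of $F_*$ is diagonal, and by (4) its entries have distinct moduli. Let $\lambda_{C,k}$ be the eigenvalue function on $\mathcal F$ at $F_*$ determined by the $k$-th entry.

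Let $U'\subset U$ be the Zariski open set where $A$ is invertible and all the orbits given by (3) have simple eigenvalues. Analytic continuation along loops in $U'$ based at $F_*$ defines a group $G$ of permutations of $\mathcal C\times\{1,\dots,n\}$. *This group preserves all polynomial relations among the germs $\lambda_{C,k}$.*

**Shears.** Take an index $i$, an element $\xi\in V^{n-1}$ of period $q$, and a $q$-periodic $v\in V$. The associated *shear* of $V^n$ is defined as follows. If deleting $w_i$ from $w$ leaves $\sigma^t\xi$ for some $t$, multiply $w_i$ by $\sigma^tv$. Otherwise leave $w$ unchanged. A shear is a bijection commuting with $\sigma$, so it permutes $\mathcal C$ and preserves periods.

**Lemma 2.** *For every shear $s$, the permutation $(C,k)\mapsto(sC,k)$ belongs to $G$.*

*Proof.* Say $i=n$, and write $z=(x,y)\in\mathbb C^{n-1}\times\mathbb C$. Let $A'$ be the upper left block of size $n-1$ of $\varepsilon M_*^{-1}$. Let $T$ be the affine space of parameters for which (3) reads

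$$x(t)^d=A'x(t+1)+\mathbf 1,\qquad y(t)^d=\ell(x(t+1))+\alpha\, y(t+1)+\beta,$$

where $\ell$ is a linear form and $\alpha,\beta\in\mathbb C$. It contains the base point.

The first equation does not vary in $T$, and its solutions $x_\eta$ are labelled by $\eta\in V^{n-1}$. Since $A'$ is invertible, $x_\eta$ is determined by $x_\eta(1)$. So we can choose a small $\ell$ for which the numbers $\beta_\eta=-\ell(x_\eta(1))$ are distinct.

Now put $\alpha=0$. Over $x_\eta$, the second equation becomes

$$y(t)^d=\beta-\beta_{\sigma^t\eta}.$$

The parameter therefore lies in $U$ whenever $\beta$ avoids all the $\beta_\eta$. For $\beta=1$ it lies in $B$, and the solution with label $(\eta,w_n)$ has $y(t)=w_n(t)(1-\beta_{\sigma^t\eta})^{1/d}$, with the principal root.

Write $v(t)=\zeta^{\nu_t}$ for $0\le t<q$. Let $\beta$ describe a loop based at $1$ that winds $\nu_t$ times around $\beta_{\sigma^t\xi}$ for each such $t$, and zero times around every other $\beta_\eta$. This loop acts on the labels exactly as $s$ does.

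Join the loop to the base point by a segment in $T\cap B$, and perturb the result within $T$ so that it lies in $U'$. Along the new loop all derivatives are lower triangular. The eigenvalues of each orbit are then the diagonal entries, so their numbering is preserved. ∎

For the rest of this section, let $p\ge3$ divide $L$. Define $u\in V$ by $u(t)=\zeta$ if $p\mid t$ and $u(t)=1$ otherwise.

**Lemma 3.** *The group $H$ of permutations of $\mathcal C$ generated by the shears contains every 3-cycle of elements of $\mathcal C_p$.*

*Proof.* *(a) $H$ is transitive on $\mathcal C_p$.* Let $w=(\xi,w_n)$ have period $p$, and let $q$ be the period of $\xi$. We look for a $q$-periodic $v$ such that $w_nv$ has period $p$.

Suppose $w_nv$ is $(p/l)$-periodic for a prime $l\mid p$. Then $q\nmid p/l$, since otherwise $w$ would be $(p/l)$-periodic. Hence $l\mid q$ and $\gcd(q,p/l)=q/l$, so the ratio of any two such $v$ is $(q/l)$-periodic. This excludes at most $\sum_{l\mid q}d^{q/l}<d^q$ of the $d^q$ choices of $v$.

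So after one shear, $w_n$ has period $p$. Further shears then replace $w_1,\dots,w_{n-1}$, and finally $w_n$, by $u$.

*(b) $H$ contains a 3-cycle.* Let $s$ be the shear with $i=n$, $\xi=(u,1,\dots,1)$ and $v=\zeta$. Let $s'$ be the shear with $i=1$, $\xi=(1,\dots,1)$ and $v=\zeta$. The only orbit that both can move is $O=[u,1,\dots,1]$. Its images are

$$sO=[u,1,\dots,1,\zeta],\qquad s'O=[\zeta u,1,\dots,1].$$

Both differ from $O$. For the second, note that $\zeta u$ is not a shift of $u$: it takes the value $1$ at most once per period, while $u$ takes it $p-1\ge2$ times. The supports of $s$ and $s'$ in $\mathcal C$ thus meet in exactly one point, so their commutator is a 3-cycle on $\{O,sO,s'O\}$.

*(c) Conclusion.* Join two elements of $\mathcal C_p$ if some 3-cycle in $H$ moves both. The group $H$ permutes the components of this graph. Let $Y$ be the component containing $O$, $sO$ and $s'O$.

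The labels of $sO$ and $s'O$ differ, even up to shift, in both their first and their last coordinates. They therefore remain different up to shift after any one coordinate is deleted. Hence every shear fixes $sO$ or $s'O$, and so preserves $Y$. By (a), $Y=\mathcal C_p$.

The 3-cycles of $H$ supported in $\mathcal C_p$ thus generate a group that is transitive on $\mathcal C_p$. A transitive group generated by 3-cycles is the alternating group. (It is primitive, because a 3-cycle cannot move a block of size greater than one. By Jordan's theorem, a primitive group containing a 3-cycle contains the alternating group.) ∎

**Lemma 4.** *For $j\ne k$ there are $g\in G$ and $C,C'\in\mathcal C_p$ with $g(C,j)=(C,k)$ and $g(C',k)=(C',k)$.*

*Proof.* Take $C=[u,\dots,u]$ and $C'=[1,\dots,u,\dots,1]$, with $u$ in position $k$. Their limit matrices (4) are

$$\zeta^{-1}M^p\qquad\text{and}\qquad M^p\operatorname{diag}(1,\dots,\zeta^{-1},\dots,1).$$

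Conjugate $M_*$ by a path of unitary matrices from $\mathrm{Id}$ to the matrix of the transposition $(j\,k)$. Then return to $M_*$ through diagonal matrices, rotating the $j$-th and $k$-th entries by a half turn about their midpoint. Along this loop, $\|M-\mathrm{Id}\|\le\|M_*-\mathrm{Id}\|$ in operator norm. The eigenvalues of $M$ stay distinct, and the $j$-th and $k$-th are exchanged.

Since $M_*$ is close to $\mathrm{Id}$, the eigenvalues of the first limit matrix behave in the same way. The second limit matrix always has exactly one eigenvalue near $\zeta^{-1}$. This eigenvalue returns to itself, and at $M_*$ it is the $k$-th one.

For small $\varepsilon$, both statements hold for the actual matrices $(\varepsilon/d)^pDF^p$. Moreover the loop $(\varepsilon M^{-1},\mathbf 1)$ lies in $B$, so it fixes every orbit. A small perturbation puts it in $U'$. ∎

## 4. Proof of the theorem for $n\ge2$

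Suppose $\mu=(\mu_1,\dots,\mu_r)$ is dependent. Passing to a subfamily, assume that it is minimally dependent. Then *each $\mu_i$ is algebraic over the field generated by the others.* Call the $r$ orbits *marked*. Let $L$ be a common multiple of their periods, and let $p$ be the period of the first.

**Step 0. We may assume that each $\mu_i$ is one of the germs $\lambda_{C,k}$.**

Maps in $\mathcal F$ with $r$ distinct nondegenerate marked orbits of the given periods form a complex manifold. Let $X$ be the connected component containing our marked map. Markings can be transported along paths in the Zariski open set $\mathcal F'$ of maps $f$ for which all fixed points of $f^L$ in $\mathbb P^n$ are simple. Since $F_0\in\mathcal F'$, the component $X$ has points over $F_0$.

We claim that at one of these points all marked orbits lie in $\mathbb C^n$. This needs proof only for $\mathcal F=\mathrm{End}_d(\mathbb P^n)$. Choose a point over $F_0$ with as many marked orbits in the torus as possible. Suppose that some marked orbit $C$, of period $q$, lies outside the torus. It lies in a chart $\{z_j\ne0\}$, and this chart contains the torus.

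By Lemma 1 the torus contains an unmarked orbit $C'$ of period $q$. One of the $n\ge2$ coordinate axes of the chart contains an orbit $C''\ne C$ of period $q$. By the symmetry of $F_0$, Lemmas 2 and 3 apply in this chart. After moving the base point to $F_0$ and perturbing, they give a loop in $\mathcal F'$ that acts on the $L$-periodic orbits of the chart as the 3-cycle $C\to C'\to C''\to C$. This increases the number of marked orbits in the torus, a contradiction. The claim follows.

Following a path in $U\cap\{\det A\ne0\}$, we now reach a point of $X$ over $F_*$ whose marked orbits belong to $\mathcal C$. These orbits have simple eigenvalues. So the locus in $X$ where all marked orbits have simple eigenvalues is nonempty, hence connected and dense. Continue the $\mu_i$ through this locus to the point over $F_*$. This preserves their polynomial relations.

**Step 1. Changing the orbit.** Put

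$$S(\mu)=\big\{(C,k)\in\mathcal C_p\times\{1,\dots,n\}:\ \lambda_{C,k}\text{ is algebraic over }\mathbb C(\mu_1,\dots,\mu_r)\big\}.$$

For $g\in G$, the family $g\mu$ is again minimally dependent and attached to distinct orbits, and $S(g\mu)=gS(\mu)$. If $g$ fixes $r-1$ members of $\mu$, then $gS(\mu)=S(\mu)$. Indeed, $S(\mu)$ and $S(g\mu)$ are both defined by algebraicity over those $r-1$ members.

We have $|\mathcal C_p|\ge N+2$, because $F_0$ has at least $N$ orbits of period $p$ in the torus and at least one on each coordinate axis. So there are two distinct unmarked orbits $C',C''\in\mathcal C_p$.

Let $C$ be any other orbit in $\mathcal C_p$. By Lemmas 2 and 3, the group $G$ contains the 3-cycle $(C\ C'\ C'')$, acting trivially on the index $k$. It moves at most one member of $\mu$, so it preserves $S(\mu)$. Hence

$$S(\mu)=\mathcal C_p\times J\quad\text{for some }J\subset\{1,\dots,n\}.$$

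The same argument applies to $g\mu$. So $gS(\mu)$ is also a product of this form, for every $g\in G$.

**Step 2. Changing the eigenvalue.** The set $J$ contains the index $k$ of $\mu_1$. Given $j\ne k$, take $g$, $C$ and $C'$ as in Lemma 4. Then $(C',k)=g(C',k)$ belongs to $gS(\mu)$. Since $gS(\mu)$ is a product, it also contains $(C,k)=g(C,j)$. Thus $j\in J$, and so $J=\{1,\dots,n\}$.

**Step 3. The contradiction.** All eigenvalues of all orbits in $\mathcal C_p$, and hence their traces, are algebraic over $\mathbb C(\mu_1,\dots,\mu_r)$. This field has transcendence degree $r-1<N$, so any $N$ of these traces are algebraically dependent. Continue them to $F_0$ along a path in $U\cap\{\det A\ne0\}$. They become the traces of all orbits of period $p$ of $F_0$ in $\mathbb C^n$. This contradicts Lemma 1. ∎

## 5. The case $n=1$

This case is known [G1, G2], and [GT] quotes it. We show that the same argument yields it once §3 is replaced by the following classical theorem [B, LS, M, S].

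> For every $L$, every permutation of the $L$-periodic points of $z^d$ in $\mathbb C$ that commutes with $z\mapsto z^d$ is induced by a loop in the family $z^d+c$, based at $c=0$, along which these points remain simple.

*Lemma 1 for $n=1$.* Only the last paragraph of its proof used $n\ge2$. With $z=z_1/z_0$ we have

$$\phi=\sum_{0<|i|<d}b_i\sum_{t=0}^{p-1}z^{id^t}.$$

By (2), the exponents are distinct modulo $h$. Add $h$ to each exponent $id^{p-1}$ with $i<0$, and multiply by $z^{(d-1)d^{p-2}}$. This gives a polynomial of degree at most $d^p-d^{p-2}$ that vanishes on $R$. It has exactly $p\nu$ terms, where $\nu\le2d-2$ is the number of nonzero $b_i$.

If $\nu>0$, then (1) forces $p\in\{3,4\}$, and the polynomial is a constant multiple of $(z^h-1)/(z^{d^{p-2}-1}-1)$. For $p=3$ this quotient has $d^2+d+1>3(2d-2)$ terms. For $p=4$ it has $d^2+1$ terms, which is not a multiple of $4$. So $\nu=0$.

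*The theorem for $n=1$.* Continue a minimally dependent family to $F_0$. The marked orbits lie in $\mathbb C$, since $\infty$ is a fixed point. Let $p$ be the period of the first marked orbit. By the theorem quoted above, some loop exchanges this orbit with any given unmarked orbit of period $p$ and fixes the other marked orbits. Since $\mu_1$ is algebraic over $\mathbb C(\mu_2,\dots,\mu_r)$, so is every multiplier of period $p$. As $r-1<N$, this contradicts Lemma 1. ∎

## References

[AA] S. Aubry and G. Abramovici, *Chaotic trajectories in the standard map. The concept of anti-integrability*, Physica D 43 (1990).

[B] T. Bousch, *Sur quelques problèmes de dynamique holomorphe*, thesis, Université Paris-Sud, 1992.

[BDK] P. Blanchard, R. Devaney and L. Keen, *The dynamics of complex polynomials and automorphisms of the shift*, Invent. Math. 104 (1991).

[F] N. Fakhruddin, *The algebraic dynamics of generic endomorphisms of $\mathbb P^n$*, arXiv:1211.7198.

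[G1] I. Gorbovickis, *Algebraic independence of multipliers of periodic orbits in the space of polynomial maps of one variable*, arXiv:1305.0867.

[G2] I. Gorbovickis, *Algebraic independence of multipliers of periodic orbits in the space of rational maps of the Riemann sphere*, arXiv:1401.4713.

[G3] I. Gorbovickis, *Independence of multipliers via degenerations of rational maps*, arXiv:2609.06200.

[GT] I. Gorbovickis and J. Taflin, *Independence of multipliers in several variables complex dynamics*, arXiv:2411.12856.

[GTV] T. Gauthier, J. Taflin and G. Vigny, *Sparsity of postcritically finite maps of $\mathbb P^k$ and beyond: a complex analytic approach*, arXiv:2305.02246.

[LS] E. Lau and D. Schleicher, *Internal addresses in the Mandelbrot set and irreducibility of polynomials*, Stony Brook IMS Preprint 1994/19.

[M] P. Morton, *Galois groups of periodic points*, J. Algebra 201 (1998).

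[S] D. Schleicher, *Internal addresses of the Mandelbrot set and Galois groups of polynomials*, Arnold Math. J. 3 (2017).
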